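\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors={blue}]{hyperref}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\dg}{^{\circ}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{RAtheorem}{Right-angled Volume Bound}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}

\begin{document}

\title{Weaving links maximize volume only on three strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin predicted that weaving knots are among the knots of largest hyperbolic volume for their number of crossings. We decide the version of this prediction for long closed braids on a fixed number $p$ of strands. It holds for $p=3$, where $W(3,q)$ is the unique maximizer for $q\ge22$. It fails for every $p\ge4$, where other alternating braids have strictly more volume per crossing.
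\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A word $w$ in the generators $\sigma_1^{\pm1},\dots,\sigma_{p-1}^{\pm1}$ of the braid group $B_p$ closes up to a diagram with one crossing for each of its $|w|$ letters. We write $L_w$ for the resulting link, and $\vol(L_w)$ for the volume of its complement when that is hyperbolic. The \emph{weaving link}, or \emph{Turk's head link}, $W(p,q)$ is the closure of
$$
(\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{p-1}^{\pm1})^q,
$$
and it has $(p-1)q$ crossings. See~\cite{Survey} for a survey of these links.

Xiao-Song Lin suggested that weaving knots should be among the knots of largest volume for a fixed crossing number. The suggestion is reported in~\cite{CKPweave} and is called a conjecture in~\cite{MishraStaffeldt}. The main evidence for it is due to Champanerkar, Kofman, and Purcell. Let $v_3=1.01494\ldots$ and $v_8=3.66386\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. They proved in~\cite{CKPweave} that, for $p\ge3$ and $q\ge7$,
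\begin{equation}\label{eq:CKP}
(p-2)\,q\,v_8\Big(1-\frac{(2\pi)^2}{q^2}\Big)^{3/2}\le\vol(W(p,q))<\big((p-3)v_8+4v_3\big)\,q.
\end{equation}
So the volume per crossing tends to the universal upper bound $v_8$ when both $p$ and $q$ tend to infinity.

For fixed $p$, the volume per crossing stays away from $v_8$, and a long weaving link is beaten by weaving links on more strands. We therefore read Lin's prediction with the number of strands held fixed: \emph{does $W(p,q)$ have the largest volume among closed $p$-braids with at most $(p-1)q$ crossings?} To our knowledge, this has not been decided for any $p$ when $q$ is large. We answer it for every $p$ and all large $q$ (Theorem~\ref{thm:main}). If $p=3$ and $q\ge22$, the answer is yes, and $W(3,q)$ is the only maximizer. If $p\ge4$, the answer is no, and $W(p,q)$ is beaten by a definite factor. Lin's suggestion is informal, and we make no claim about its unrestricted form.

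The upper bounds come from the bipyramid decomposition of Adams~\cite{Adams}, which was used for weaving links in~\cite{CKPweave}. The lower bounds for $p\ge5$ come from the concavity of volume as a function of angles, as in the work of Casson and Rivin~\cite{Rivin94,AngledtoHyperbolic} and of Bobenko and Springborn~\cite{BS}. Concavity turns any solution of a small linear system into a lower bound for the volume of a right-angled polyhedron. That volume in turn bounds the volume of an alternating link~\cite{CKPmax,CKPright}. The braids that beat the weave use the two outermost generators less often than the others. For $p=4$ our right-angled bound is too weak, and we solve the edge equations exactly instead.

\subsection*{Organization}
Section~\ref{sec:triangulations} describes the triangulations and derives the upper bound. In Section~\ref{sec:angles} we define angle structures on a braid word and show that they give lower bounds. The competing braids are constructed in Section~\ref{sec:examples}. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:extending} records what remains open.

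\section{Ideal triangulations}\label{sec:triangulations}

We call a word \emph{alternating} if every generator occurs in it and the exponent of each occurrence of $\sigma_i$ is $(-1)^{i+1}$, or if it is the mirror image of such a word. Its closure diagram is then connected and alternating. For any word $w$, let $N_w$ be the complement of $L_w$ and the braid axis. Then $N_{w^k}$ is a $k$-fold cover of $N_w$.

We use the Lobachevsky function
$$
\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt=\theta\Big(1-\log2\theta+\frac{\theta^2}{18}+\frac{\theta^4}{900}+\cdots\Big),
$$
where the series is valid for $0<\theta<\pi$. It is odd and $\pi$-periodic, and it is concave on $[0,\pi/2]$. An ideal tetrahedron with dihedral angles $\alpha,\beta,\gamma$ has volume $\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$, which is at most $v_3$~\cite{Milnor}. For fixed $\gamma$ the volume is largest when $\alpha=\beta$, and it then equals $2\Lambda(\gamma/2)$. In particular, $v_3=2\Lambda(\pi/6)$ and $v_8=8\Lambda(\pi/4)$.

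\subsection{Faces and columns}\label{sec:faces}

Let $w$ be an alternating word on $p\ge3$ strands, with its letters placed in order around a circle. Two faces of the diagram are pierced by the axis. We call them \emph{outer} and assign them to columns $0$ and $p$. The other faces are \emph{inner}. The inner faces in \emph{column} $i$ correspond to the open arcs of the circle between consecutive occurrences of $\sigma_i^{\pm1}$.

\begin{observation}\label{obs:faces}
An inner face in column $i$ has $2+m$ sides, where $m$ is the number of letters $\sigma_{i-1}^{\pm1}$ and $\sigma_{i+1}^{\pm1}$ in its arc. Faces share edges only if they lie in adjacent columns. Two inner faces in adjacent columns share one edge for each component of the intersection of their arcs.
\end{observation}

An edge of the diagram is \emph{inner} if it separates two inner faces. A \emph{corner} is a corner of a face at a crossing, and it is \emph{inner} if its face is.

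\subsection{Tetrahedra and their edge classes}\label{sec:edges}

Suppose that every generator occurs at least twice in $w$. Choose points $U$ and $D$ of the axis above and below the diagram. The complement of $L_w\cup\{U,D\}$ has a standard decomposition with one tetrahedron for each corner~\cite{Adams}.

A corner is bounded by an edge $e$ that passes over at its crossing and an edge $e'$ that passes under. Its tetrahedron has vertices $U,D,e,e'$. The faces are paired as follows.
\begin{itemize}
\item The faces $UDe$ and $UDe'$ are glued to the tetrahedra of the two neighboring corners of the same face of the diagram.
\item The face $Uee'$ is glued to the corresponding face for the other corner at this crossing that contains $e'$.
\item The face $Dee'$ is glued to the corresponding face for the other corner at this crossing that contains $e$.
\end{itemize}
Thus the tetrahedra belonging to a $k$-sided face form a bipyramid over a $k$-gon, with central edge $UD$.

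The braid axis is the union of the central edges of the two outer bipyramids. When it is removed, these bipyramids collapse, with $Uee'$ identified to $Dee'$ at each outer corner. The result is an ideal triangulation of $N_w$ with one tetrahedron for each inner corner.

Call the opposite edges $Ue$ and $De'$ of a tetrahedron \emph{near}, and the opposite edges $Ue'$ and $De$ \emph{far}. Let $s$ be one of the two strands through a crossing $y$, regarded as a pair of edges of the diagram. Let $E(y,s)$ consist of the edges joining $U$ to the members of $s$ if $s$ passes over at $y$, and of those joining $D$ to them if $s$ passes under. It contains one near edge for each inner corner at $y$. It also contains one far edge for each inner corner that lies at the other end of a member of $s$ and contains that member. The face pairings give the following.

\begin{observation}\label{obs:edges}
The edge classes of the triangulation of $N_w$ are:
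\begin{enumerate}
\item for each inner face, the edges $UD$ of its corners;
\item for each crossing, the edges $ee'$ of the inner corners there;
\item the sets $E(y,s)$, where $y$ does not lie on an outer face;
\item for each edge of an outer face, with ends $y$ and $y'$, the union of the two sets $E(y,s)$ and $E(y',s')$ whose strands contain that edge.
\end{enumerate}
\end{observation}

\subsection{An upper bound}\label{sec:upper}

Set $b_2=0$, $b_3=2v_3$, $b_4=v_8$, and $b_k=kv_3$ for $k\ge5$. The next statement is a weak form of Adams' bound~\cite{Adams}. We include the proof because the straightened bipyramids need not be embedded.

\begin{prop}\label{prop:upper}
If $w$ is alternating and $N_w$ is hyperbolic, then $\vol(N_w)\le\sum_f b_{|f|}$. The sum is over the inner faces, and $|f|$ is the number of sides of $f$.
\end{prop}

\begin{proof}
Replacing $w$ by $w^2$ doubles both sides, so we may assume that every generator occurs twice. Straighten the tetrahedra in the complete structure. Their signed volumes add up to $\vol(N_w)$, where degenerate tetrahedra contribute $0$~\cite{Thurston,Francaviglia}. It is enough to bound the contribution of a $k$-sided face by $b_k$.

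For $k\ge5$ there is nothing to prove. For $k=2$ the two tetrahedra cancel. For $k=3$, the five-term relation rewrites the contribution as a sum of two signed volumes, so it is at most $2v_3$.

Let $k=4$. If one of the four tetrahedra is not positively oriented, the contribution is at most $3v_3<v_8$. Otherwise the angles $\gamma_j\in(0,\pi)$ at the central edge add up to a multiple of $2\pi$, hence to $2\pi$. By concavity, the contribution is at most $\sum_j2\Lambda(\gamma_j/2)\le8\Lambda(\pi/4)$.
\end{proof}

\section{Angle structures and right-angled polyhedra}\label{sec:angles}

In this section, $u$ is an \emph{admissible} word. This means that $u$ is alternating, that none of its inner faces is a bigon, and that $\sigma_1^{\pm1}$ and $\sigma_{p-1}^{\pm1}$ each occur exactly once. Columns $1$ and $p-1$ then contain one face each, and we call these the \emph{end faces}. The diagram of $u$ has $2|u|-2$ inner edges.

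\subsection{Angle structures}\label{sec:definitions}

\begin{defn}\label{def:angle}
An \emph{angle structure} on $u$ assigns an angle $\varphi(f,e)\in(0,\pi/2)$ to each inner edge $e$ and each of the two faces $f$ containing it, subject to three conditions:
\begin{enumerate}
\item the two angles at an edge add up to $\pi/2$;
\item the angles of each end face add up to $\pi/2$;
\item the angles of every other inner face add up to $\pi$.
\end{enumerate}
Its \emph{volume} is
$$
\mathcal V(\varphi)=\sum_e g(\varphi_e),\qquad g(\theta)=2\Lambda(\theta)+2\Lambda(\pi/2-\theta),
$$
where the sum is over the inner edges and $\varphi_e$ is either of the two angles at $e$.
\end{defn}

The function $g$ is concave, with $g'(\theta)=2\log\cot\theta$ and maximum $g(\pi/4)=v_8/2$. Writing $h=v_8/2-g$, we have
\begin{equation}\label{eq:loss}
\mathcal V(\varphi)=|u|\,v_8-\Big(v_8+\sum_e h(\varphi_e)\Big).
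\end{equation}

\subsection{Right-angled polyhedra}\label{sec:polyhedra}

We need two known results. The first is Andreev's theorem~\cite{Andreev,Rivin96}. Let $\Gamma$ be a connected $4$-valent graph in $S^2$ with at least six vertices. Suppose that its dual graph is simple and has no $4$-cycles except those surrounding a vertex of $\Gamma$. Then $\Gamma$ is the $1$-skeleton of a right-angled ideal polyhedron, which is unique up to isometry as a marked polyhedron.

The second is due to Champanerkar, Kofman, and Purcell, and rests on the work of Agol, Storm, and Thurston~\cite{AST}.

\begin{RAtheorem}[\cite{CKPmax,CKPright}]
Suppose that a link $L$ has an alternating diagram whose graph is the $1$-skeleton of a right-angled ideal polyhedron $P$. Then $L$ is hyperbolic and $\vol(L)\ge2\vol(P)$.
\end{RAtheorem}

\begin{lem}\label{lem:andreev}
If $u$ is admissible and $k\ge5$, the diagram of $u^k$ is the $1$-skeleton of a right-angled ideal polyhedron $P_k$.
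\end{lem}

\begin{proof}
Space the letters evenly around the circle. The arc of each inner face is then at most $1/k$ of the circle, so two arcs intersect in at most one interval. Each outer face shares exactly one edge with each face in the adjacent column. By Observation~\ref{obs:faces}, the dual graph is simple.

The columns along a $4$-cycle of the dual graph are $(i,i+1,i,i+1)$ or $(i-1,i,i+1,i)$. In the first case all four faces are inner, and their arcs lie in a proper subarc of the circle. But two disjoint intervals cannot both meet each of two other disjoint intervals.

In the second case, let $f$ and $f'$ be the two faces in column $i$. At least one of the other two faces is inner, so the arcs of $f$ and $f'$ are close together. The short gap between them lies in the arc of each of the other two faces, where an outer face is regarded as occupying the whole circle. So the gap contains no letter $\sigma_{i-1}^{\pm1}$ or $\sigma_{i+1}^{\pm1}$. Since there are no bigons, it contains no face of column $i$. The gap is therefore a single crossing, and the cycle surrounds it.
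\end{proof}

\subsection{Angle structures give lower bounds}\label{sec:lower}

\begin{prop}\label{prop:lower}
Let $\varphi$ be an angle structure on an admissible word $u$. Then $L_{u^k}$ is hyperbolic for $k\ge5$, and
$$
\liminf_{k\to\infty}\frac{\vol(L_{u^k})}{k}\ge\mathcal V(\varphi).
$$
\end{prop}

\begin{proof}
By uniqueness, the rotation of the diagram of $u^k$ by one period is realized by a rotation of $P_k$ of order $k$. Its axis is perpendicular to both outer faces. In the upper half-space, make this axis the vertical line over $0$, with the face in column $0$ at the bottom and the face in column $p$ at the top.

Each face $f$ determines a half-space not containing $P_k$, and hence a disk in $\mathbb C\cup\{\infty\}$. The disk of the top face is the exterior of a circle centered at $0$. In a right-angled polyhedron, faces that do not share an edge have disks with disjoint interiors. If the closed disk of an inner face contained $\infty$, it would overlap its image under the rotation, which belongs to another face in the same column. So every face other than the top one has a bounded disk. Let $r_f$ be its radius.

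The boundary circle of such a face $f$ is divided into arcs by the disks of its neighbors. Let $2\psi(f,e)$ be the central angle of the arc belonging to the edge $e$, so that $\sum_e\psi(f,e)=\pi$. If $e$ is an inner edge between $f$ and $f'$, the two circles are orthogonal. Hence
\begin{equation}\label{eq:kite}
\psi(f,e)+\psi(f',e)=\pi/2,\qquad\cot\psi(f,e)=r_f/r_{f'}.
\end{equation}

The two outer faces are regular $k$-gons. By orthogonality, a face in column $1$ has angle $\pi/2-\pi/k$ at the edge it shares with the bottom face. A face in column $p-1$ has angle $\pi/2+\pi/k$ at the edge it shares with the top face. The angles $\psi$ are invariant under the rotation, so we may regard those at the inner edges as an assignment on the diagram of $u$. It satisfies conditions (1) and (3) of Definition~\ref{def:angle}. In place of condition (2), the angles of the end faces in columns $1$ and $p-1$ add up to $\pi/2+\pi/k$ and $\pi/2-\pi/k$, respectively. Let $\mathcal A_k$ be the convex set of all assignments in $(0,\pi/2)$ that satisfy these modified conditions.

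The cone from $\infty$ over an ideal polygon with central angles $2\psi_j$ has volume $\sum_j\Lambda(\psi_j)$~\cite{Milnor}. The polyhedron $P_k$ is the union of the cones over its lower faces, with the cone over the top face removed. The cones over the top and bottom faces both have volume $k\Lambda(\pi/k)$, so they cancel. The terms $\Lambda(\pi/2-\pi/k)$ and $\Lambda(\pi/2+\pi/k)$ from the end faces cancel as well. Only the inner edges remain, and
\begin{equation}\label{eq:volP}
2\vol(P_k)=k\,\mathcal V(\psi).
\end{equation}

We claim that $\psi$ maximizes $\mathcal V$ on $\mathcal A_k$. A tangent vector $t$ to $\mathcal A_k$ satisfies $t(f',e)=-t(f,e)$ at each inner edge and $\sum_et(f,e)=0$ at each inner face. The radii are invariant under the rotation. By~\eqref{eq:kite}, the derivative of $\mathcal V$ at $\psi$ in the direction $t$ is
$$
\sum_e2(\log r_f-\log r_{f'})\,t(f,e)=2\sum_f\log r_f\sum_et(f,e)=0.
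$$
Since $\mathcal V$ is concave, the claim follows.

Finally, choose faces $f_1,\dots,f_{p-1}$ of the diagram of $u$, with $f_i$ in column $i$, such that $f_i$ and $f_{i+1}$ share an edge $e_i$. For each $i$, add $\pi/k$ to $\varphi(f_i,e_i)$ and subtract it from $\varphi(f_{i+1},e_i)$. For large $k$ this gives a point $\varphi_k\in\mathcal A_k$, and $\varphi_k\to\varphi$. The Right-angled Volume Bound and~\eqref{eq:volP} now give
$$
\vol(L_{u^k})/k\ge\mathcal V(\psi)\ge\mathcal V(\varphi_k)\longrightarrow\mathcal V(\varphi).\qedhere
$$
\end{proof}

\section{Braids with more volume than the weave}\label{sec:examples}

Set
$$
\eta=2v_8-4v_3=3.26795\ldots,\qquad\omega_p=v_8-\frac{\eta}{p-1}.
$$
The upper bound in~\eqref{eq:CKP} says that $W(p,q)$ has volume less than $\omega_p$ per crossing. This section proves the following.

\begin{prop}\label{prop:examples}
For each $p\ge4$ there is an alternating word $u_p$ on $p$ strands such that $L_{u_p^k}$ is hyperbolic for all large $k$ and
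$$
\liminf_{k\to\infty}\frac{\vol(L_{u_p^k})}{k\,|u_p|}>\omega_p.
$$
\end{prop}

By Proposition~\ref{prop:lower} and~\eqref{eq:loss}, it is enough to find an admissible word $u$ and an angle structure on it with
\begin{equation}\label{eq:goal}
v_8+\sum_eh(\varphi_e)<\frac{|u|}{p-1}\,\eta.
\end{equation}
We do this for $p\ge5$. The function $h$ is symmetric about $\pi/4$, and
$$
h\Big(\frac\pi4-\frac s2\Big)=\int_0^s\log(\sec t+\tan t)\,dt=\frac{s^2}{2}+\frac{s^4}{24}+\frac{s^6}{144}+\frac{61s^8}{40320}+\cdots.
$$
Table~\ref{table:h} lists the values we need. We also use $v_8<3.6639$ and $\eta>3.2679$.

\begin{table}[ht]
\caption{Values of $h$, rounded up.\label{table:h}}
\begin{tabular}{|c|cccccccc|}
\hline
$\theta$&$20\dg$&$21\dg$&$24\dg$&$26\dg$&$32\dg$&$35\dg$&$37\dg$&$42\dg$\\
\hline
$h(\theta)$&.4087&.3743&.2820&.2287&.1048&.0616&.0393&.0055\\
\hline
\end{tabular}
\end{table}

\subsection{Six or more strands}\label{sec:p6}

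Let $A$ be the product of the $\sigma_i$ with $i$ odd, and let $B$ be the product of the $\sigma_i^{-1}$ with $i$ even. Form $u_p$ from $ABAB$ by deleting one of the two letters $\sigma_1$ and one of the two letters $\sigma_{p-1}^{\pm1}$. Then $|u_p|=2p-4$.

By Observation~\ref{obs:faces}, column $1$ consists of a quadrilateral $S$. Column $2$ consists of a quadrilateral $R$, whose arc contains the remaining $\sigma_1$, and a triangle $T$. Columns $p-1$ and $p-2$ have the same description, and every other inner column consists of two quadrilaterals. So $u_p$ is admissible.

The face $S$ shares two edges with $R$ and one with $T$. Each face in column $3$ shares one edge with $R$ and one with $T$. Assign angles to these seven edges as in Table~\ref{table:p6}, and do the same at the other side of the braid. Give all remaining inner edges the angles $45\dg$.

\begin{table}[ht]
\caption{Angles near column $1$ for $p\ge6$. The neighbor across each edge is in parentheses, and $Q$ is either face in column $3$.\label{table:p6}}
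\begin{tabular}{|c|l|c|}
\hline
face&angles&sum\\
\hline
$S$&$35\dg\,(R),\ 35\dg\,(R),\ 20\dg\,(T)$&$90\dg$\\
$R$&$55\dg\,(S),\ 55\dg\,(S),\ 35\dg\,(Q),\ 35\dg\,(Q)$&$180\dg$\\
$T$&$70\dg\,(S),\ 55\dg\,(Q),\ 55\dg\,(Q)$&$180\dg$\\
$Q$&$55\dg\,(R),\ 35\dg\,(T)$&$90\dg$\\
\hline
\end{tabular}
\end{table}

Each face in columns $3,\dots,p-3$ receives $90\dg$ from each of the two adjacent columns, so this is an angle structure. Since $|u_p|/(p-1)\ge8/5$ for $p\ge6$,
$$
v_8+2h(20\dg)+12h(35\dg)<5.2205<5.2286<\frac{|u_p|}{p-1}\,\eta,
$$
which is~\eqref{eq:goal}.

\subsection{Five strands}\label{sec:p5}

Let
$$
u_5=\sigma_3\sigma_2^{-1}\sigma_1\sigma_3\sigma_2^{-1}\sigma_3\sigma_4^{-1},
$$
with its letters at the positions $1,\dots,7$ modulo $7$. Table~\ref{table:p5} lists the inner faces, with subscripts indicating columns. None is a bigon, so $u_5$ is admissible. The table also gives an angle structure.

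\begin{table}[ht]
\caption{An angle structure on $u_5$.\label{table:p5}}
\begin{tabular}{|c|c|l|c|}
\hline
face&arc&angles&sum\\
\hline
$f_1$&$(3,10)$&$32\dg\,(f_2),\ 26\dg\,(f_2'),\ 32\dg\,(f_2)$&$90\dg$\\
$f_2$&$(2,5)$&$58\dg\,(f_1),\ 58\dg\,(f_1),\ 32\dg\,(f_3),\ 32\dg\,(f_3')$&$180\dg$\\
$f_2'$&$(5,9)$&$64\dg\,(f_1),\ 37\dg\,(f_3'),\ 42\dg\,(f_3''),\ 37\dg\,(f_3)$&$180\dg$\\
$f_3$&$(1,4)$&$58\dg\,(f_2),\ 53\dg\,(f_2'),\ 69\dg\,(f_4)$&$180\dg$\\
$f_3'$&$(4,6)$&$58\dg\,(f_2),\ 53\dg\,(f_2'),\ 69\dg\,(f_4)$&$180\dg$\\
$f_3''$&$(6,8)$&$48\dg\,(f_2'),\ 66\dg\,(f_4),\ 66\dg\,(f_4)$&$180\dg$\\
$f_4$&$(7,14)$&$24\dg\,(f_3''),\ 21\dg\,(f_3),\ 21\dg\,(f_3'),\ 24\dg\,(f_3'')$&$90\dg$\\
\hline
\end{tabular}
\end{table}

Summing over the twelve inner edges gives
$$
v_8+2h(21\dg)+2h(24\dg)+h(26\dg)+4h(32\dg)+2h(37\dg)+h(42\dg)<5.7085.
$$
Since $\tfrac74\eta>5.7188$, this is~\eqref{eq:goal}.

\subsection{Four strands}\label{sec:p4}

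Let $u_4=(\sigma_1\sigma_2^{-1}\sigma_3\sigma_2^{-1})^2$. Call the crossings $\sigma_1$ and $\sigma_3$ \emph{side} crossings, and the crossings $\sigma_2^{-1}$ \emph{middle} crossings. Columns $1$ and $3$ contain a total of four quadrilaterals, each with two side corners and two middle corners. Column $2$ contains four triangles, each with one side corner and two middle corners. A side crossing lies on two quadrilateral corners and one triangle corner. A middle crossing lies on two of each.

We solve the edge equations for the triangulation of $N_{u_4}$ from~\ref{sec:edges}. Let $z$ be the shape parameter of a tetrahedron along $UD$ and $ee'$. Its near and far parameters are $1/(1-z)$ and $1-1/z$ in some order, and the product of all three parameters is $-1$. The order depends only on whether $e$ precedes $e'$ counterclockwise around the crossing. It is therefore constant on each column and opposite in adjacent columns. Passing to the mirror image if necessary, we may assume that the far parameter is $1/(1-z)$ in the quadrilaterals and $1-1/z$ in the triangles.

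Let $x=(-1+i\sqrt7)/2$, a root of $x^2+x+2$, and assign shapes as in Table~\ref{table:p4}. All of them have positive imaginary part.

\begin{table}[ht]
\caption{Shapes for the corners of $u_4$.\label{table:p4}}
\begin{tabular}{|l|c|c|c|}
\hline
corner&number&$z$&far parameter\\
\hline
quadrilateral, side&8&$x$&$1/(1-x)$\\
quadrilateral, middle&8&$-1/x$&$x/(x+1)$\\
triangle, side&4&$1/x^2$&$1-x^2$\\
triangle, middle&8&$x$&$(x-1)/x$\\
\hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:p4}
These shapes satisfy all the edge equations.
\end{lem}

\begin{proof}
Around each face and each crossing, the product of the parameters $z$ is $x^2(-1/x)^2$ or $x^2\cdot x^{-2}$, so it equals $1$. This handles classes (1) and (2) of Observation~\ref{obs:edges}.

At each end of an edge of the diagram, multiply the far parameters of the inner corners that contain the edge. We claim that the two ends give the same product. This is clear for an edge of an outer face and for an edge joining two middle crossings, because the corners at the two ends have the same types. Every other edge joins a side crossing to a middle crossing and separates a quadrilateral from a triangle. The two products are
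$$
\frac{1-x^2}{1-x}=1+x\qquad\text{and}\qquad\frac{x}{x+1}\cdot\frac{x-1}{x}=\frac{x-1}{x+1},
$$
and they agree because $x^2+x+2=0$.

Now let $s$ be a strand through a crossing $y$ with $m$ inner corners. Each corner at $y$ contains exactly one member of $s$. By the claim, the far parameters in $E(y,s)$ have the same product as the far parameters of the inner corners at $y$. The product over $E(y,s)$ is thus the product of all near and far parameters at $y$. This equals $(-1)^m$, because the parameters $z$ at $y$ have product $1$. Class (3) has $m=4$, and class (4) is a union of two sets with $m=3$.
\end{proof}

The angles around each edge add up to a positive multiple of $2\pi$. There are as many edges as tetrahedra, so each sum is exactly $2\pi$. A triangulation with such angles forces $N_{u_4}$ to be hyperbolic, by a theorem of Casson (see~\cite{AngledtoHyperbolic}). By a theorem of Francaviglia~\cite{Francaviglia}, the total volume of any solution to the edge equations is at most the volume of the complete structure.

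The tetrahedra of shapes $x$, $-1/x$, and $1/x^2$ have dihedral angles approximately
$$
(110.70\dg,41.41\dg,27.89\dg),\quad(69.30\dg,41.41\dg,69.30\dg),\quad(138.59\dg,13.52\dg,27.89\dg).
$$
Their volumes exceed $0.74$, $0.96$, and $0.44$, respectively. Hence
$$
\vol(N_{u_4})>16(0.74)+8(0.96)+4(0.44)=21.28,\qquad\text{while}\quad8\,\omega_4<20.60.
$$

The complement of $L_{u_4^k}$ is a $k$-fold cover of the orbifold obtained from $N_{u_4}$ by filling in the axis with cone angle $2\pi/k$. By Thurston's hyperbolic Dehn surgery theorem~\cite{Thurston}, this orbifold is hyperbolic for large $k$, and its volume tends to $\vol(N_{u_4})$. Since $|u_4|=8$, this completes the proof of Proposition~\ref{prop:examples}.\qed

\section{The weave is maximal exactly on three strands}\label{sec:main}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $q\ge22$, and let $w$ be a word on three strands with $|w|\le2q$ whose closure is hyperbolic. Then $\vol(L_w)\le\vol(W(3,q))$, with equality only if $L_w=W(3,q)$.
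\item For each $p\ge4$ there is an $\varepsilon_p>0$ with the following property. For all sufficiently large $q$, there is an alternating word $w$ on $p$ strands with $|w|\le(p-1)q$ whose closure is hyperbolic and satisfies
$$
\vol(L_w)>(1+\varepsilon_p)\vol(W(p,q)).
$$
\end{enumerate}
\end{thm}

\begin{proof}
For part (2), take $w=u_p^k$ with $k=\lfloor(p-1)q/|u_p|\rfloor$, and compare Proposition~\ref{prop:examples} with the upper bound in~\eqref{eq:CKP}.

Part (1) follows from two estimates.

\begin{lem}\label{lem:turk}
If $q\ge22$, then $\vol(W(3,q))>4qv_3-0.784$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:turk}]
Let $\delta=\pi/(2q)$ and $F(\beta)=\Lambda(\beta+\delta)+\Lambda(\beta-\delta)$. Mednykh and Vesnin~\cite{MV} proved that
$$
\vol(W(3,q))=4qF(\alpha),\qquad\alpha=\tfrac12\arccos\big(\cos2\delta-\tfrac12\big).
$$
The function $F$ is concave on $[\delta,\pi/2-\delta]$, an interval containing both $\alpha$ and $\pi/6$. Its derivative $-\log(2\cos2\delta-2\cos2\beta)$ vanishes at $\alpha$. Therefore
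$$
F(\alpha)\ge F(\pi/6)=v_3-\int_0^\delta2\artanh(\sqrt3\tan t)\,dt.
$$
The function $\artanh(\sqrt3\tan t)$ is convex, vanishes at $0$, and is less than $1.745\,t$ at $t=\pi/44$. So the integral is at most $1.745\,\delta^2$. This gives
$$
\vol(W(3,q))\ge4qv_3-1.745\,\pi^2/q>4qv_3-0.784.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:others}
Let $w$ be a word on three strands with $|w|\le2q$. If $L_w$ is hyperbolic and is not $W(3,q)$, then $\vol(L_w)<4qv_3-0.79$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:others}]
Let $C=(\sigma_1\sigma_2)^3$ be the central full twist. Futer, Kalfagianni, and Purcell~\cite[Theorem~5.5]{FKP} showed that, when $L_w$ is hyperbolic, $w$ is conjugate to $C^jw_0$ for some integer $j$ and some word
$$
w_0=\sigma_1^{a_1}\sigma_2^{-a_2}\cdots\sigma_1^{a_{2s-1}}\sigma_2^{-a_{2s}},\qquad s\ge1,\quad a_i\ge1.
$$
The manifolds $N_w$ and $N_{w_0}$ are homeomorphic. They are hyperbolic because $w_0$ is pseudo-Anosov (see, for example,~\cite{Gueritaud}). Dehn filling decreases volume~\cite{Thurston}, so $\vol(L_w)<\vol(N_{w_0})$.

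The inner faces of $w_0$ other than bigons have $a_i+2$ sides, one face for each $i$. Proposition~\ref{prop:upper} gives
\begin{equation}\label{eq:three}
\vol(L_w)<\sum_ib_{a_i+2}=2v_3|w_0|-\sum_id(a_i),
\end{equation}
where $d(1)=0$, $d(2)=4v_3-v_8>0.395$, and $d(a)=(a-2)v_3>1$ for $a\ge3$.

Next we compare $|w_0|$ with $|w|$. The quotient $B_3/\langle C\rangle$ is the free product $\langle X,Y\mid X^2=Y^3=1\rangle$, under the map
$$
\sigma_1\mapsto XY,\qu\ \sigma_2^{-1}\mapsto XY^{-1},\qquad\sigma_1^{-1}\mapsto Y^{-1}X,\qquad\sigma_2\mapsto YX.
$$
The image of $w_0$ is cyclically reduced and has length $2|w_0|$. The image of $w$ is conjugate to it and is written with $2|w|$ letters. Cancellation occurs in this cyclic word if $w$ contains letters from both $\{\sigma_1,\sigma_2^{-1}\}$ and $\{\sigma_1^{-1},\sigma_2\}$. Hence $|w_0|\le|w|$, with equality only if $w$ is alternating.

If $|w_0|<2q$, then~\eqref{eq:three} gives $\vol(L_w)<4qv_3-2v_3$, and we are done. Otherwise $w$ is alternating of length $2q$. Conjugation by $\sigma_1\sigma_2\sigma_1$ exchanges the two generators, so we may take $w=w_0$.

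Because $L_w$ is not $W(3,q)$, the number $\sum_i(a_i-1)=2q-2s$ is positive. It is also even. So either two of the $a_i$ are at least $2$, or one of them is at least $3$. In both cases $\sum_id(a_i)>0.79$.
\end{proof}

Since $0.784<0.79$, the two lemmas prove part (1).
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $p\ge3$, and let $q$ be sufficiently large. Then $W(p,q)$ has the largest volume among hyperbolic closed $p$-braids with at most $(p-1)q$ crossings if and only if $p=3$.\qed
\end{cor}

When $|u_p|$ divides $(p-1)q$, the link used in part (2) has a reduced alternating diagram with exactly $(p-1)q$ crossings. It then has the same crossing number as $W(p,q)$.

\section{Extending the construction}\label{sec:extending}

Our argument does not cover $p=3$ with $q\le21$. In that range, our bound on the volume that $W(3,q)$ loses when its axis is filled in exceeds the gap in Lemma~\ref{lem:others}. Only finitely many braids are involved, and we expect $W(3,q)$ to be the maximizer for these $q$ as well.

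For $p\ge4$, we have not made the threshold for $q$ explicit, and the closures of the words $u_p^k$ may have several components. Nor do we claim that these words are optimal. It would be interesting to determine the supremum of the volume per crossing over all closed $p$-braid diagrams. By~\eqref{eq:three} and Lemma~\ref{lem:turk}, it equals $2v_3$ for $p=3$. Section~\ref{sec:examples} shows that it is at least $2.66$ for $p=4$, and at least $v_8-5.2205/(2p-4)$ for $p\ge6$.

\end{document}
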